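\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ure}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Large-data solutions of a chemotaxis-consumption model with prescribed boundary signal in dimensions three and higher}
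\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the system
\begin{align*}
  \begin{cases}
    u_t = \Delta u - \chi \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - uv
  \end{cases}
\end{align*}
in smooth, bounded domains $\Omega \subset \R^n$, $n \ge 3$, with a no-flux condition for $u$ and the Dirichlet condition $v = v_*$.\\[5pt]
We find $\delta = \delta(\Omega) > 0$ such that, if $\chi \|v_*\|_{L^\infty(\pom)} \le \delta$, then initial data of any size give rise to a unique global and bounded classical solution. Radial solutions need no restriction on $v_*$. Bounded matrix-valued sensitivities are covered as well, provided the initial signal lies below a threshold independent of $u_0$.\\[5pt]
The main tool is a functional which is sublinear in $u$. Used at every scale near the boundary, it bounds the total chemotactic flux in the boundary layer by a small multiple of a maximal function of $u$.\\[5pt]
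\textbf{AMS Classification (2020):} 35K51 (primary), 35A01, 35B45, 42B37, 92C17 (secondary)
\end{abstract}

\section{Introduction}

\paragraph{The model.}
Aerobic bacteria swim towards oxygen and use it up as they go. The simplest description of this behavior, which goes back to Keller and Segel \cite{KS}, is
\begin{align} \label{eq:proto}
  \begin{cases}
    u_t = \Delta u - \chi \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - uv,
  \end{cases}
\end{align}
with cell density $u$, signal concentration $v$ and $\chi > 0$. Most of the literature, surveyed in \cite{LWsurvey}, imposes homogeneous Neumann conditions. Global classical solutions then exist in the plane \cite{TW}, and in all dimensions if $\chi \|v_0\|_{L^\infty(\Omega)}$ is small \cite{Tao}. Shi, Wang and Yang \cite{SWY} have recently removed this smallness condition.

In such a closed container the signal eventually runs out. In the experiments of Tuval et al.\ \cite{Tuval}, by contrast, contact with the air fixes the oxygen concentration at the surface. The resulting Dirichlet condition sustains steady states with boundary layers \cite{LWY}, and much less is known about the evolution. For radial data in balls, Lankeit and Winkler \cite{LWradial} obtained bounded classical solutions if $n = 2$, and weak solutions if $n \in \{3,4,5\}$. Without symmetry, the three-dimensional results for large data, which include a fluid, provide generalized solutions \cite{WWXlocal} or require a logistic source \cite{BW}. Classical solutions have been found for small mass in the plane \cite{WWXmass} and for small initial signal in three dimensions \cite{WWXsmooth}. To our knowledge, for $n \ge 3$ there is no positive boundary value for which all solutions, or even all radial ones, are known to stay smooth.

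We address this question for
\begin{align} \label{prob} \tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u S(x,u,v) \nabla v) & \text{in } \Omega \times (0,T), \\
    v_t = \Delta v - uv & \text{in } \Omega \times (0,T), \\
    (\nabla u - u S(x,u,v) \nabla v) \cdot \nu = 0, \quad v = v_* & \text{on } \pom \times (0,T), \\
    u(\cdot,0) = u_0, \quad v(\cdot,0) = v_0 & \text{in } \Omega.
  \end{cases}
\end{align}
Here $\Omega \subset \R^n$, $n \ge 3$, is a smooth, bounded domain with outer normal $\nu$, and $S \in C^2(\ombar \times [0,\infty)^2; \R^{n \times n})$ is bounded. The choice $S \equiv \chi I$ gives \eqref{eq:proto}. We always assume that
\begin{align} \label{eq:data}
  u_0 \in C^0(\ombar) \text{ and } v_0 \in C^3(\ombar) \text{ are nonnegative}, \quad u_0 \not\equiv 0, \quad v_0 \not\equiv 0, \quad v_0|_{\pom} = v_*.
\end{align}

\paragraph{Main ideas and results I: The boundary layer.}
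Let us first see why the usual approach fails. Suppose that $v_*$ is constant and $v_0 \le v_*$, so that $\partial_\nu v \ge 0$. The derivative of
\begin{align} \label{eq:functional}
  \intom u^p \varphi(v)
\end{align}
contains the term $\varphi'(v_*) \int_{\pom} u^p \partial_\nu v$. Whichever monotonicity of $\varphi$ makes the absorption helpful makes this term harmful. A small $v_*$ is no remedy: where $u$ is large, one expects the signal to be confined to a layer of width $u^{-1/2}$. Then $\partial_\nu v$ is of order $v_* u^{1/2}$, and the boundary term is of higher order in $u$ than the dissipation.

We start from an idea of Fuest \cite{Fuest}. For $p < 1$ and suitable concave $\varphi$, the functional \eqref{eq:functional} increases but is bounded by the mass. Its dissipation is therefore controlled by $L^1$ information alone. Such functionals had served to construct weak solutions \cite{SW,LWgen}. Fuest showed, for a model with indirect absorption in dimensions $n \le 2$, that they can also start a bootstrap towards classical ones.

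We use this functional locally, on cylinders whose size is comparable to their distance $\rho$ from $\pom$. There it produces no boundary term, and since $v$ is small near $\pom$, we can take $p$ close to $1$. We also keep the absorption term in the dissipation. Let $F \defs uS\nabla v$, and let $V$ bound the averages of $u$ around a boundary point. Lemmata~\ref{lm:flux} and~\ref{lm:layer} show that on average
\begin{align*}
  |F| \le C \eps \frac{V}{\rho} \min\big\{ (\rho^2 V)^{\frac1{8n}}, (\rho^2 V)^{-\frac16} \big\},
\end{align*}
where $\eps$ measures the size of $Sv$. The decisive point is the decay on \emph{both} sides of $\rho = V^{-1/2}$. It makes the right-hand side integrable in $\rho$, with integral $C \eps V$. The layer thus acts like a small bounded drift along $\pom$. Such a drift can be absorbed by the $L^q$ theory of the Neumann problem for the heat equation \cite{FR,Brown}.

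\begin{theorem} \label{th:matrix}
  There is $\delta = \delta(\Omega) > 0$ with the following property. If \eqref{eq:data} holds, $|S| \le S_0$ and $S_0 \|v_0\|_{L^\infty(\Omega)} \le \delta$, then \eqref{prob} has exactly one global classical solution with
  \begin{align} \label{eq:class}
  \begin{split}
    u &\in C^0(\ombar \times [0,\infty)) \cap C^{2,1}(\ombar \times (0,\infty)), \\
    v &\in C^0([0,\infty); C^1(\ombar)) \cap C^{2,1}(\ombar \times (0,\infty)).
  \end{split}
  \end{align}
  This solution satisfies
  \begin{align} \label{eq:bounded}
    \sup_{t > 0} \big( \|u(\cdot,t)\|_{L^\infty(\Omega)} + \|v(\cdot,t)\|_{W^{1,\infty}(\Omega)} \big) < \infty.
  \end{align}
\end{theorem}

\paragraph{Main ideas and results II: Initial data of any size.}
The argument at the boundary needs $v$ to be small only in a thin strip, and by comparison this follows from smallness of $v_*$. For scalar sensitivities the rest of $\Omega$ can be handled without any smallness. The mechanism for this is due to Shi, Wang and Yang \cite{SWY}: a normalized local entropy estimate, combined with the fact that $v$ is nearly constant at most scales. Their results concern solutions of the Neumann problem on finite time intervals, so we prove the local and time-uniform statement we need in Proposition~\ref{prop:interior_large}. This leads to our main result.

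\begin{theorem} \label{th:main}
  There is $\delta = \delta(\Omega) > 0$ such that, if $S \equiv \chi I$ with $\chi > 0$ and
  \begin{align*}
    \chi \|v_*\|_{L^\infty(\pom)} \le \delta,
  \end{align*}
  then for all initial data satisfying \eqref{eq:data} the problem \eqref{prob} has exactly one global classical solution with \eqref{eq:class}, and \eqref{eq:bounded} holds.
\end{theorem}

In the setting of \cite{LWradial} the interior estimate suffices on its own.

\begin{theorem} \label{th:radial}
  If $\Omega$ is a ball, $S \equiv \chi I$ with $\chi > 0$, and $u_0, v_0$ are radially symmetric and satisfy \eqref{eq:data}, then the conclusion of Theorem~\ref{th:main} holds for every value of $\chi v_*$.
\end{theorem}

We do not settle the case of nonradial solutions with large $\chi v_*$; see Remark~\ref{rm:open}.

\section{Preliminaries}

We write $d(x) \defs \operatorname{dist}(x,\pom)$, and $|z - z'| \defs \max\{|x-x'|, |t-t'|^{1/2}\}$ for $z = (x,t)$ and $z' = (x',t')$. The Gauss kernel is denoted by $\Gamma$, and the Dirichlet and Neumann heat kernels of $\Omega$ by $G_D$ and $G_N$. Constants $C$ and $c$ depend only on $\Omega$. Constants $L$ may also depend on $S$, $u_0$ and $v_0$, but never on time. This distinction is essential in Section~\ref{sec:boundary}.

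\begin{lemma} \label{lm:kernel}
  For $G \in \{G_D, G_N\}$, $x, y \in \ombar$ and $0 < t \le 3$,
  \begin{align}
    G(x,y,t) + \sqrt t\, \big( |\nabla_x G(x,y,t)| + |\nabla_y G(x,y,t)| \big) &\le C t^{-\frac n2} \ure^{-c|x-y|^2/t}, \label{eq:gauss} \\
    |\nabla_y G_D(x,y,t)| &\le C d(x)\, t^{-\frac{n+2}2} \ure^{-c|x-y|^2/t}. \label{eq:gauss2}
  \end{align}
\end{lemma}
\begin{proof}
  The bound \eqref{eq:gauss} is classical; see \cite[Section~IV.16]{LSU} and \cite{Mora}, or \cite[Lemma~2.2]{SWY} for $G_N$. It implies \eqref{eq:gauss2} if $d(x) \ge \sqrt t$. Otherwise, integrating $\nabla_x G_D$ from the nearest boundary point gives $G_D(x,y,t) \le C d(x) t^{-(n+1)/2} \ure^{-c|x-y|^2/t}$. Now use
  $\nabla_y G_D(x,y,t) = \intom G_D(x,w,\frac t2) \nabla_y G_D(w,y,\frac t2) \diff w$.
\end{proof}

Let $h(t) \defs v_0 + \int_0^t \ure^{s\Delta_D} \Delta v_0 \diff s$ be the solution of the heat equation with initial value $v_0$ and boundary value $v_*$. By the maximum principle, \eqref{eq:gauss} and the exponential decay of the Dirichlet semigroup, there is $H \ge 1$ with
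\begin{align} \label{eq:h}
  0 \le h \le M \defs \|v_0\|_{L^\infty(\Omega)} \quad \text{and} \quad |\nabla h| \le H \qquad \text{in } \Omega \times (0,\infty).
\end{align}

\begin{lemma} \label{lm:local}
  There are $\tmax \in (0,\infty]$ and a unique classical solution of \eqref{prob} with the regularity \eqref{eq:class} on $[0,\tmax)$. If $\tmax < \infty$, then $\|u(t)\|_{L^\infty(\Omega)} + \|v(t)\|_{W^{1,\infty}(\Omega)}$ is unbounded on $(0,\tmax)$. Moreover,
  \begin{align*}
    u > 0 \quad \text{and} \quad 0 < v \le h \quad \text{in } \Omega \times (0,\tmax), \qquad \intom u(t) = m \defs \intom u_0.
  \end{align*}
  With $F \defs uS(x,u,v)\nabla v$, we have for $0 \le t_0 < t < \tmax$
  \begin{align}
    u(t) &= \ure^{(t-t_0)\Delta_N} u(t_0) + \int_{t_0}^t \intom \nabla_y G_N(\cdot,y,t-s) \cdot F(y,s) \diff y \diff s, \label{eq:rep_u} \\
    v(t) &= h(t) - \ure^{(t-t_0)\Delta_D} (h-v)(t_0) - \int_{t_0}^t \ure^{(t-s)\Delta_D} (uv)(s) \diff s, \label{eq:rep_v}
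  \end{align}
  and every smooth function $\psi$ satisfies
  \begin{align} \label{eq:test}
    \ddt \intom u\psi = \intom u (\psi_t + \Delta\psi) - \int_{\pom} u\, \partial_\nu \psi + \intom F \cdot \nabla\psi.
  \end{align}
\end{lemma}
\begin{proof}
  Extend $S$ to negative arguments. By \eqref{eq:gauss}, the right-hand sides of \eqref{eq:rep_u} and \eqref{eq:rep_v} with $t_0 = 0$ define a contraction on a ball of $C^0([0,T]; C^0(\ombar) \times C^1(\ombar))$ for small $T$. Continuation gives uniqueness and the blow-up criterion; compare \cite{HW}.

  For positive times $u$ is H\"older continuous, because $F$ is bounded. Schauder theory \cite{LSU} then gives $v \in C^{2+\alpha,1+\alpha/2}$ for some $\alpha > 0$. Next, \cite{Lieb} gives H\"older continuity of $\nabla u$, and Schauder theory gives $u \in C^{2,1}$. The inequalities follow from the maximum principle. Two integrations by parts yield \eqref{eq:test}, and $\psi \equiv 1$ shows that mass is conserved.
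\end{proof}

From now on $(u,v)$ denotes this solution. We put $\tau \defs \min\{1, \tmax/2\}$, so that $u$ and $|\nabla v|$ are bounded by $L$ on $[0,\tau]$. We fix an arbitrary $T \in (\tau,\tmax)$ and extend $u$, $F$ and $\nabla v$ by zero outside $\ombar \times [0,T]$. No constant will depend on $T$. For $z = (x,t) \in \ombar \times \R$ and $r > 0$, let $Q_r(z) \defs B_r(x) \times (t-r^2,t]$ and
\begin{align*}
  a_r(z) \defs \sup_{t-r^2 < s \le t} \frac1{r^n} \int_{B_r(x)} u(s), \qquad
  f_r(z) \defs \frac1{r^{n+1}} \int_{Q_r(z)} |F|, \qquad
  e_r(z) \defs \frac1{r^{n+2}} \int_{Q_r(z)} |\nabla v|^2.
\end{align*}
The rescaling $(u,v) \mapsto (r^2 u, v)(x + r\,\cdot\,, t + r^2\,\cdot\,)$ preserves the form of the differential equations and the bound for $S$. The quantities $r^2 a_r$, $r^2 f_r$ and $r^2 e_r$ are invariant under it.

\section{Estimates in the interior}

\subsection{A criterion for global existence}

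\begin{prop} \label{prop:criterion}
  Suppose that
  \begin{align} \label{eq:morrey}
    \int_{B_r(x) \cap \Omega} u(t) \le L r^{n-1}
  \end{align}
  for all $x \in \ombar$, $r > 0$ and $t < \tmax$. Then $\tmax = \infty$ and \eqref{eq:bounded} holds.
\end{prop}
\begin{proof}
  Let $K \defs 1 + \sup_{t \le T} \|u(t)\|_{L^\infty(\Omega)}$. Splitting $\Omega$ into dyadic annuli, we see that
  \begin{align*}
    \intom s^{-\frac n2} \ure^{-c|x-y|^2/s} u(y,t) \diff y \le L \min\{K, s^{-\frac12}\} \qquad \text{for } s > 0,\ t \le T.
  \end{align*}
  Moreover $\int_0^1 s^{-1/2} \min\{K, s^{-1/2}\} \diff s = 2 + 2\log K$. Take $t_0 = (t-1)_+$. Then \eqref{eq:rep_v} gives $|\nabla v| \le L(1 + \log K)$, and \eqref{eq:rep_u} gives $K \le L(1 + \log K)^2$. Hence $K \le L$, and Lemma~\ref{lm:local} applies.
\end{proof}

Note that \eqref{eq:morrey} is automatic for $t \le \tau$, and also for radii bounded away from zero. The aim of this section is the following property:
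\begin{align} \label{eq:I} \tag{I}
  \begin{minipage}{0.85\textwidth}
    For each $\rho > 0$ there is $L = L(\rho)$ such that \eqref{eq:morrey} holds whenever $d(x) \ge \rho$, and such that $\int_t^{t+1} \int_{\{d \ge \rho\}} |F| \le L$ for all $t$.
  \end{minipage}
\end{align}
We will pass from one scale to the next by means of a linear estimate.

\begin{lemma} \label{lm:step}
  If $B_R(x) \subset \Omega$, $R^2 \le t \le T$ and $r \le R/2$, then at $z = (x,t)$
  \begin{align*}
    a_r \le C a_R + C (R/r)^{n+1} f_R.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $s \in (t-r^2,t]$ and $s_0 \defs t - R^2/2$. Let $\zeta$ be a standard cutoff function which equals $1$ on $B_{R/2}(x)$ and is supported in $B_R(x)$. Put $\psi(y,s') \defs \zeta(y) \Gamma(y-x, r^2+s-s')$. Then $\psi(\cdot,s) \ge c r^{-n}$ on $B_r(x)$, and
  \begin{align*}
    \psi(\cdot,s_0) \le CR^{-n}, \qquad |\psi_{s'} + \Delta\psi| \le CR^{-n-2}, \qquad |\nabla\psi| \le Cr^{-n-1}.
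  \end{align*}
  It remains to integrate \eqref{eq:test} over $(s_0,s)$.
\end{proof}

\subsection{A sublinear functional}

The next lemma localizes \cite[Lemmata~3.5 and~3.8]{Fuest}. The exponent $\frac32$ is chosen so that the dissipation controls $v^{-1/2} |\nabla v|^2$.

\begin{lemma} \label{lm:sublinear}
  Let $|S| \le \eps \le \frac1{12}$ and $\zeta \in C_0^\infty(\Omega)$, and suppose that $v \le 1$ on $\operatorname{supp} \zeta$. Put
  \begin{align*}
    p \defs 1 - \frac1{2n}, \qquad \kappa \defs p(1-p), \qquad \varphi(v) \defs 1 + \frac{20}\kappa - v^{\frac32}.
  \end{align*}
  Then
  \begin{align*}
    \ddt \intom \zeta^2 u^p \varphi(v) + C \intom u^p |\nabla\zeta|^2
    \ge \frac18 \intom \zeta^2 \Big( u^{p-2} |\nabla u|^2 + u^p v^{-\frac12} |\nabla v|^2 + u^{p+1} v^{\frac32} \Big).
  \end{align*}
\end{lemma}
\begin{proof}
  Write $X \defs \nabla u/u$, $Y \defs \nabla v$ and $b \defs SY$. Integrating by parts, we find
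  \begin{align*}
    \ddt \intom \zeta^2 u^p \varphi
    = \intom \zeta^2 u^p \mathcal Q + \frac32 \intom \zeta^2 u^{p+1} v^{\frac32}
      - 2 \intom \zeta u^p \nabla\zeta \cdot \big( p\varphi (X-b) + \varphi' Y \big),
  \end{align*}
  where
  \begin{align*}
    \mathcal Q \defs \kappa\varphi\, X \cdot (X-b) - 2p\varphi' X \cdot Y + p\varphi' Y \cdot b - \varphi'' |Y|^2.
  \end{align*}
  We have $20 \le \kappa\varphi \le 21$, $|\varphi'| \le \frac32$, $\varphi'' = -\frac34 v^{-1/2}$ and $|b| \le \eps|Y|$. Using $X \cdot (X-b) \ge \frac12 |X|^2 - \frac12 |b|^2$ and $3|X||Y| \le 9|X|^2 + \frac14 |Y|^2$, we obtain
  \begin{align*}
    \mathcal Q \ge |X|^2 + \Big( \frac34 v^{-\frac12} - \frac14 - \frac{21}2 \eps^2 - \frac32 \eps \Big) |Y|^2 \ge |X|^2 + \frac14 v^{-\frac12} |Y|^2.
  \end{align*}
  By Young's inequality, the term containing $\nabla\zeta$ is bounded in modulus by $\frac18 \intom \zeta^2 u^p (|X|^2 + |Y|^2) + C \intom u^p |\nabla\zeta|^2$.
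\end{proof}

This inequality bounds the flux in terms of the local mass, with a gain if either the mass is large or the signal is flat.

\begin{lemma} \label{lm:flux}
  Let $|S| \le \eps \le \frac1{12}$ and $B_{2r}(x) \subset \Omega$, and suppose that $v \le 1$ in $B_{2r}(x) \times (0,T)$. Then for all $t \in \R$, at $z = (x,t)$,
  \begin{align*}
    f_r \le C\eps\, a_{2r} \min\big\{ 1,\ (r^2 a_{2r})^{-\frac16},\ (r^2 e_r)^{\frac1{4n}} \big\}.
  \end{align*}
\end{lemma}
\begin{proof}
  After rescaling, $r = 1$. Let $\mu \defs a_2$ and $J \defs (t-1,t) \cap (0,T)$; we may assume that $J$ is not empty. Below, $\iint$ denotes integration over $B_1(x) \times J$. Since $p < 1$, we have $\int_{B_2(x)} u^p \le C\mu^p$ in $J$. Lemma~\ref{lm:sublinear} therefore yields
  \begin{align} \label{eq:dissipation}
    \iint \Big( |\nabla u^{\frac p2}|^2 + u^p v^{-\frac12} |\nabla v|^2 + u^{p+1} v^{\frac32} \Big) \le C\mu^p.
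  \end{align}
  Because $p > 1 - \frac2n$, the Gagliardo--Nirenberg inequality gives
  \begin{align*}
    \int_{B_1(x)} u^{p+\frac2n} \le C\mu^{\frac2n} \int_{B_1(x)} |\nabla u^{\frac p2}|^2 + C\mu^{p+\frac2n}.
  \end{align*}
  Together with H\"older's inequality, this shows that
  \begin{align} \label{eq:higher}
    \iint u^\sigma \le C\mu^\sigma \qquad \text{for } 0 < \sigma \le p + \frac2n = 1 + \frac3{2n}.
  \end{align}

  We now factor $u|\nabla v|$ in three ways:
  \begin{align*}
    u|\nabla v|
    &= \big( u^p |\nabla v|^2 \big)^{\frac12} \big( u^{2-p} \big)^{\frac12} \\
    &= \big( u^p v^{-\frac12} |\nabla v|^2 \big)^{\frac12} \big( u^{p+1} v^{\frac32} \big)^{\frac16} \big( u^{\frac52 - 2p} \big)^{\frac13} \\
    &= \big( u^p |\nabla v|^2 \big)^{\frac p2} \big( |\nabla v|^2 \big)^{\frac{1-p}2} \big( u^{2-p^2} \big)^{\frac12}.
  \end{align*}
  In each line the outer exponents add up to $1$. The exponents $2-p$, $\frac52 - 2p$ and $2-p^2$ lie in $(0, 1+\frac1n]$. By H\"older's inequality, \eqref{eq:dissipation}, \eqref{eq:higher} and $v \le 1$, the integral $\iint u|\nabla v|$ is thus bounded by each of $C\mu$, $C\mu^{5/6}$ and $C\mu\, e_1^{1/(4n)}$. Finally, $|F| \le \eps u|\nabla v|$.
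\end{proof}

\begin{prop} \label{prop:interior_small}
  There is $\eps_0 \in (0,\frac1{12}]$ such that the following holds if $|S| \le \eps_0$. If $B_R(x) \subset \Omega$, $R^2 \le t \le T$ and $v \le 1$ in $B_R(x) \times (0,T)$, then
  \begin{align} \label{eq:decay}
    a_r(x,t) \le C \frac Rr\, a_R(x,t) \qquad \text{for } 0 < r \le R.
  \end{align}
  In particular, \eqref{eq:I} holds if in addition $v_0 \le 1$.
\end{prop}
\begin{proof}
  Let $A \ge 4$. Lemmata~\ref{lm:step} and~\ref{lm:flux}, applied at the radius $R/2$, give $a_{R/A} \le C_1 (1 + A^{n+1} \eps_0) a_R$, with $C_1$ independent of $A$. Choose $A \defs \max\{4, 2C_1\}$ and $\eps_0 \defs A^{-n-1}$. Then $a_{R/A} \le A a_R$, and iteration proves \eqref{eq:decay}.

  If $v_0 \le 1$, then $v \le 1$ everywhere, and we take $R \defs \min\{\rho, \sqrt\tau\}$. Since $a_R \le mR^{-n}$, the first part of \eqref{eq:I} follows from \eqref{eq:decay}. The second follows from Lemma~\ref{lm:flux}, by covering with cylinders of radius $R/2$.
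\end{proof}

\subsection{Signals of arbitrary size. Proof of Theorem~\ref{th:radial}}

In this subsection $S \equiv \chi I$ with $\chi > 0$. Replacing $v$ by $\chi v$, we may assume that $\chi = 1$. The solution is then smooth in $\Omega \times (0,\tmax)$. For $\theta \in (0,1)$ we put
\begin{align*}
  \beta_r^\theta(z) \defs \frac1{r^n} \int_{t-r^2}^{t-\theta r^2} \int_{B_r(x)} |\nabla v|^2.
\end{align*}
The pointwise inequality \eqref{eq:entropy} below, and the idea of normalizing the entropy by the local density, are taken from \cite[Lemma~2.4 and Section~4]{SWY}.

\begin{lemma} \label{lm:entropy}
  If $B_{2r}(x) \subset \Omega$ and $4r^2 \le t \le T$, then for all $\theta \in (0,1)$, with $L$ independent of $\theta$,
  \begin{align*}
    f_r \le L \big( \theta^{\frac12} + \theta^{-\frac n2} (\beta_r^\theta)^{\frac12} \big) (a_{2r} + e_{2r}).
  \end{align*}
\end{lemma}
\begin{proof}
  Again let $r = 1$. Put $\Lambda \defs a_2 + e_2$, $U \defs u/\Lambda$ and $w \defs v + 1$. Direct calculation gives
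  \begin{align*}
    (\partial_t - \Delta) (u \log U - u + \Lambda) &= -\frac{|\nabla u|^2}u + \nabla u \cdot \nabla v - \nabla \cdot (u \log U\, \nabla v), \\
    (\partial_t - \Delta) \frac{|\nabla v|^2}{2w} &= -w |D^2 \log w|^2 - \frac vw \nabla u \cdot \nabla v - \Big( \frac1{2w} + \frac1{2w^2} \Big) u|\nabla v|^2.
  \end{align*}
  We add these identities and use $\frac1w \nabla u \cdot \nabla v \le \frac{|\nabla u|^2}{2u} + \frac{u|\nabla v|^2}{2w^2}$. The nonnegative function $E \defs u \log U - u + \Lambda + \frac{|\nabla v|^2}{2w}$ then satisfies
  \begin{align} \label{eq:entropy}
    (\partial_t - \Delta) E + \frac{|\nabla u|^2}{2u} + \frac{u|\nabla v|^2}{2w} \le -\nabla \cdot (u \log U\, \nabla v).
  \end{align}

  Let $k \defs 2n+4$. Let $\zeta$ be a cutoff function which equals $1$ on $Q_1(z)$ and vanishes near the parabolic boundary of $Q_2(z)$. Put
  \begin{align*}
    D \defs \frac1\Lambda \int_{Q_2(z)} \zeta^k \Big( \frac{|\nabla u|^2}u + u|\nabla v|^2 \Big), \qquad P \defs \int_{Q_2(z)} \zeta^k U^{1+\frac2n}.
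  \end{align*}
  We test \eqref{eq:entropy} with $\zeta^k$ and use Young's inequality and $w \le M+1$. Since $U|\log U| + U \log^2 U \le C(1 + U^{1+1/n})$, this gives
  \begin{align*}
    D \le \frac L\Lambda \int_{Q_2(z)} \zeta^{k-2} \big( E + u \log^2 U \big)
      \le L + L \int_{Q_2(z)} \zeta^{k-2} U^{1+\frac1n}
      \le L + L P^{\frac{n+1}{n+2}}.
  \end{align*}
  On the other hand, $\int_{B_2(x)} U \le 2^n$ at each time, so the inequalities of H\"older and Sobolev yield
  \begin{align*}
    P \le C \int_{Q_2(z)} \big| \nabla (\zeta^{\frac k2} \sqrt U) \big|^2 \le C(D+1).
  \end{align*}
  Hence $P + D \le L$.

  Let $Z \subset Q_1(z)$ consist of the points at which either $U > \theta^{-n/2}$ or the time is at least $t - \theta$. Then $\int_Z u \le \theta \Lambda (P + 2^n)$. Thus $\int_Z u|\nabla v| \le L \theta^{1/2} \Lambda$ by the Cauchy--Schwarz inequality. The integral over $Q_1(z) \setminus Z$ is at most $C \theta^{-n/2} \Lambda (\beta_1^\theta)^{1/2}$.
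\end{proof}

\begin{lemma} \label{lm:signal}
  Let $B_{2R}(x) \subset \Omega$ and $R^2 \le t \le T$. Then $R^2 e_R \le L$, and
  \begin{align} \label{eq:e_step}
    e_r \le C e_R + L (R/r)^{n+2} a_R \qquad \text{for } r \le R/2.
  \end{align}
  Moreover, if $r_0 \le R$ and $r_{j+1} \le r_j/2$ for all $j$, then
  \begin{align} \label{eq:summable}
    \sum_{j \ge 0} \beta_{r_j}^\theta \le L(\theta).
  \end{align}
\end{lemma}
\begin{proof}
  We have $(\partial_t - \Delta) v^2 \le -2|\nabla v|^2$ and $v \le M$. Let $\zeta$ be a cutoff function between $B_R(x)$ and $B_{2R}(x)$. Testing on $(t-R^2,t)$ with $\zeta$ gives $R^2 e_R \le L$. Testing with $\zeta(y) \Gamma(y-x,t-s)$ gives
  \begin{align*}
    \int_{Q_R(z)} \Gamma(y-x,t-s) |\nabla v(y,s)|^2 \diff y \diff s \le L.
  \end{align*}
  On the domain of integration of $\beta_{r_j}^\theta$ we have $\Gamma \ge (4\pi r_j^2)^{-n/2} \ure^{-1/(4\theta)}$. Each point lies in at most $1 + \log\frac1\theta$ of these domains. This proves \eqref{eq:summable}.

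  Now let $\tilde v$ solve the heat equation in $Q_R(z)$ with $\tilde v = v$ on the parabolic boundary. Then $0 \le \tilde v - v \le M$, and testing with $\tilde v - v$ shows that $\int_{Q_R(z)} |\nabla(\tilde v - v)|^2 \le M^2 R^{n+2} a_R$. Since
  $\sup_{Q_{R/2}(z)} |\nabla \tilde v|^2 \le C R^{-n-2} \int_{Q_R(z)} |\nabla \tilde v|^2$,
  we obtain \eqref{eq:e_step}.
\end{proof}

\begin{prop} \label{prop:interior_large}
  If $S \equiv \chi I$ with $\chi > 0$, then \eqref{eq:I} holds.
\end{prop}
\begin{proof}
  Let $d(x) \ge \rho$, $t \in [\tau,T]$ and $R \defs \frac12 \min\{\rho, \sqrt\tau\}$. Then $a_R + e_R \le L(\rho)$, and hence $f_{R/2} \le L(\rho)$ by Lemma~\ref{lm:entropy}. A covering argument gives the second part of \eqref{eq:I}.

  For $A \ge 4$, put $R_j \defs A^{-j} R$ and $Y_j \defs a_{R_j} + A^{-n-2} e_{R_j}$. We combine Lemmata~\ref{lm:step} and~\ref{lm:entropy}, applied at the radius $R_j/2$, with \eqref{eq:e_step}. This yields
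  \begin{align*}
    Y_{j+1} \le L_1 \big( 1 + A^{2n+3} g_j \big) Y_j, \qquad g_j \defs \theta^{\frac12} + \theta^{-\frac n2} \big( \beta_{R_j/2}^\theta \big)^{\frac12},
  \end{align*}
  where $L_1$ is independent of $A$ and $\theta$. Choose $A \defs \max\{4, 2L_1\}$, and then $\theta$ with $A^{2n+3} \theta^{1/2} = \frac12$. By \eqref{eq:summable}, we have $g_j \le L$ for all $j$, and $A^{2n+3} g_j \le 1$ for all but at most $L$ indices. Therefore $Y_j \le L A^j Y_0$. It follows that $a_r \le L(\rho)/r$ for $r \le R$, which is \eqref{eq:morrey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radial}]
  We may assume that $\Omega = B_1(0)$. By uniqueness, $u$ is radial. If $|x| \ge \frac12$ and $r \le \frac14$, there are at least $c r^{1-n}$ disjoint rotated copies of $B_r(x)$, so \eqref{eq:morrey} follows from mass conservation. For $|x| \le \frac12$ it follows from Proposition~\ref{prop:interior_large}. Now apply Proposition~\ref{prop:criterion}.
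\end{proof}

\section{Estimates at the boundary} \label{sec:boundary}

\subsection{A sufficient condition}

Throughout this section we work under the following assumption, with $\eps_0$ from Proposition~\ref{prop:interior_small}.

\begin{cond} \label{cond}
  We have $|S| \le \eps \le \eps_0$ and $v_* \le \frac12$, and \eqref{eq:I} holds.
\end{cond}

Fix $\rho_0 = \rho_0(\Omega) \in (0,1]$ such that $(\xi,\rho) \mapsto \xi - \rho\nu(\xi)$ maps $\pom \times [0,2\rho_0)$ diffeomorphically onto $\{d < 2\rho_0\}$, with $d(\xi - \rho\nu(\xi)) = \rho$. Put $\rho_1 \defs \min\{\rho_0, \frac1{4H}\}$. By \eqref{eq:h},
\begin{align} \label{eq:strip}
  v \le h \le \tfrac12 + Hd \quad \text{in } \Omega, \qquad \text{and hence} \qquad v \le h \le 1 \quad \text{in } \{d \le 2\rho_1\}.
\end{align}
On $\Sigma \defs \pom \times \R$ we introduce a maximal function of the density and the total flux in the layer:
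\begin{align*}
  u^\sharp(\xi,t) \defs \sup_{r > 0} a_r(\xi,t), \qquad
  \cA(\xi,t) \defs \int_0^{\rho_1} f_{\rho/4} \big( \xi - \rho\nu(\xi), t \big) \frac{\diff\rho}\rho.
\end{align*}
With $q \defs n+1$, we measure functions on $\Sigma$ in the norm
\begin{align*}
  \|\phi\|_* \defs \sup_{t \in \R} \|\phi\|_{L^q(\pom \times (t,t+1))}.
\end{align*}
Since $u$ and $F$ are bounded on $[0,T]$, the norms of $u^\sharp$, $\cA$ and the trace of $u$ are finite. For a function $\Phi$ on $\Omega \times \R$ and $z \in \Sigma$, let
\begin{align*}
  N\Phi(z) \defs \sup\{ |\Phi(y,s)| : |(y,s) - z| < 2d(y) \}
\end{align*}
be the nontangential maximal function. The pairing of $\cA$ with $N$ in the next lemma is the usual one from the theory of tent spaces \cite{CMS}.

\begin{lemma} \label{lm:pairing}
  For every Borel function $\Phi \ge 0$,
  \begin{align*}
    \int_\R \int_{\{d < \rho_1/2\}} |F|\, \Phi \le C \int_\Sigma \cA\, N\Phi.
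  \end{align*}
\end{lemma}
\begin{proof}
  Write $W(\xi,t,\rho) \defs Q_{\rho/4}(\xi - \rho\nu(\xi), t)$. On this cylinder $\Phi \le N\Phi(\xi,t)$, so
  \begin{align*}
    \int_\Sigma \int_0^{\rho_1} \rho^{-n-2} \int_{W(\xi,t,\rho)} |F|\, \Phi \le C \int_\Sigma \cA\, N\Phi.
  \end{align*}
  Let $y = \eta - \sigma\nu(\eta)$ with $\sigma < \rho_1/2$. Then $(y,s) \in W(\xi,t,\rho)$ whenever $|\xi - \eta| < c\sigma$, $0 < t - s < c\sigma^2$ and $\sigma < \rho < (1+c)\sigma$. These parameters form a set of measure at least $c\sigma^{n+2}$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{The flux in the boundary layer}

Below the length $V^{-1/2}$, where $V$ bounds the density, consumption is too weak to make the signal steep. We prove this by Hedberg's device \cite{Hedberg} of cutting a potential at an optimal radius.

\begin{lemma} \label{lm:layer}
  Let $(\xi,t) \in \Sigma$ and $V \defs u^\sharp(\xi,t) + H^2$. If $0 < \rho \le \rho_1$ and $\rho^2 V \le 1$, then
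  \begin{align*}
    \rho^2 e_{\rho/4} \big( \xi - \rho\nu(\xi), t \big) \le C\rho \sqrt V.
  \end{align*}
\end{lemma}
\begin{proof}
  Put $x \defs \xi - \rho\nu(\xi)$, $r \defs \rho/4$ and $J \defs (t-r^2,t) \cap (0,T)$; we may assume that $J$ is not empty. Let $R^2 \defs \rho V^{-1/2}$, so that $\rho \le R \le 1/H$. By \eqref{eq:strip},
  \begin{align} \label{eq:growth}
    0 \le v(y,s) \le h(y,s) \le 1 + \frac{|y-\xi|}R \qquad \text{for all } y \in \Omega,\ s \in [0,T].
  \end{align}
  With $t_0 \defs (t-R^2)_+$, we write \eqref{eq:rep_v} as $v = h - w_1 - w_2$, where
  \begin{align*}
    w_1(s) \defs \ure^{(s-t_0)\Delta_D} (h-v)(t_0), \qquad w_2(s) \defs \int_{t_0}^s \ure^{(s-s')\Delta_D} (uv)(s') \diff s'.
  \end{align*}
  Both functions are nonnegative, and hence $w_2 \le h \le 1$ in $B_{2r}(x)$. If $t_0 = 0$, then $w_1 = 0$. Otherwise $s - t_0 \in [R^2/2, R^2]$ for $s \in J$. In either case \eqref{eq:gauss}, \eqref{eq:growth} and $H \le 1/R$ give
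  \begin{align} \label{eq:caloric}
    |\nabla h| + |\nabla w_1| \le \frac CR \qquad \text{in } B_r(x) \times J.
  \end{align}

  To estimate $w_2$, let $s \in \overline J$, $s' \in (t_0,s)$ and $\lambda \defs (\rho^2 + s - s')^{1/2} \le 2R$. By \eqref{eq:gauss} and \eqref{eq:growth},
  \begin{align*}
    \frac{v(y,s')}{r^n} \int_{B_{2r}(x)} G_D(x',y,s-s') \diff x' \le C\lambda^{-n} \Big( 1 + \frac{|y-\xi|}\lambda \Big)^{-n-1}.
  \end{align*}
  Since $t - s' < \lambda^2$, we have $\int_{B_{2^k\lambda}(\xi)} u(s') \le (2^k\lambda)^n V$ for all $k \ge 0$. Summing over $k$ and integrating in $s'$, we get
  \begin{align*}
    \int_{B_{2r}(x)} w_2(s) \le C r^n R^2 V \qquad \text{for } s \in \overline J.
  \end{align*}
  Let $\zeta$ be a cutoff function between $B_r(x)$ and $B_{2r}(x)$. We test $\partial_s w_2 - \Delta w_2 = uv$ with $\zeta^2 w_2$, and use that $v, w_2 \le 1$ on $B_{2r}(x)$. This yields
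  \begin{align*}
    \int_J \int_{B_r(x)} |\nabla w_2|^2
    \le C \sup_{s \in \overline J} \int_{B_{2r}(x)} w_2(s) + 2 \int_J \int_{B_{2r}(x)} u
    \le C r^n R^2 V.
  \end{align*}
  Together with \eqref{eq:caloric}, we arrive at $r^2 e_r \le C(\rho^2 R^{-2} + R^2 V) = 2C\rho\sqrt V$.
\end{proof}

\begin{prop} \label{prop:layer}
  We have $\cA \le C\eps (u^\sharp + H^2)$ on $\Sigma$.
\end{prop}
\begin{proof}
  Let $V \defs u^\sharp(\xi,t) + H^2$ and $z \defs (\xi - \rho\nu(\xi), t)$ with $\rho \le \rho_1$. Since $Q_{\rho/2}(z) \subset Q_{2\rho}(\xi,t)$, we have $a_{\rho/2}(z) \le CV$. By \eqref{eq:strip}, Lemma~\ref{lm:flux} applies with $r = \rho/4$. We use its second bound if $\rho^2 V \ge 1$. If $\rho^2 V \le 1$, we use its third bound together with Lemma~\ref{lm:layer}. Thus
  \begin{align*}
    f_{\rho/4}(z) \le C\eps V \min\big\{ (\rho^2 V)^{\frac1{8n}}, (\rho^2 V)^{-\frac16} \big\}.
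  \end{align*}
  The integral of the minimum over $(0,\infty)$ with respect to $\diff\rho/\rho$ is finite and independent of $V$.
\end{proof}

\subsection{Two linear estimates}

We now show that, conversely, $\cA$ controls $u^\sharp$. We rely on the following theorem of Fabes and Rivi\`ere \cite{FR}; for $q' < 2$, which is our case, see also Brown \cite{Brown}.

\begin{lemma} \label{lm:FR}
  Let $q' \defs \frac q{q-1}$ and $g \in C_0^\infty(\pom \times (0,4))$. Let $\psi$ solve $\psi_t = \Delta\psi$ in $\Omega \times (0,4)$, with $\partial_\nu \psi = g$ and $\psi(\cdot,0) = 0$. Then
  \begin{align*}
    \big\| N(\mathbf 1_{(0,4)} \nabla\psi) \big\|_{L^{q'}(\pom \times (0,4))} \le C \|g\|_{L^{q'}(\pom \times (0,4))}.
  \end{align*}
\end{lemma}

\begin{lemma} \label{lm:trace}
  The trace of $u$ on $\Sigma$ satisfies $\|u\|_* \le L + C\|\cA\|_*$.
\end{lemma}
\begin{proof}
  Let $t_1 \in \R$ be such that $J \defs (t_1,t_1+1) \cap (0,T)$ is not empty. Put $t_0 \defs (t_1-1)_+$ and $t_2 \defs \sup J$, so that $t_2 - t_0 \le 2$. Given $g \in C_0^\infty(\pom \times J)$, the function
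  \begin{align*}
    \psi(y,s) \defs \int_s^\infty \int_{\pom} G_N(y,\xi,t-s)\, g(\xi,t) \diff\xi \diff t
  \end{align*}
  solves $\psi_s + \Delta\psi = 0$ with $\partial_\nu \psi = g$, and it vanishes for $s \ge t_2$. By \eqref{eq:test},
  \begin{align*}
    \int_\Sigma ug = \intom u(t_0) \psi(t_0) + \int_{t_0}^{t_2} \intom F \cdot \nabla\psi.
  \end{align*}

  The first term on the right equals $\int_\Sigma g\, \ure^{(t-t_0)\Delta_N} u(t_0)$. It is at most $L\|g\|_{L^1}$, because either $t_0 = 0$, or $t - t_0 \ge 1$ on the support of $g$.

  In $\{d \ge \rho_1/2\}$ we have $|\nabla\psi| \le L\|g\|_{L^1}$ by \eqref{eq:gauss}. By \eqref{eq:I}, this region contributes at most $L\|g\|_{L^1}$ to the second term.

  For the remaining part we apply Lemma~\ref{lm:pairing} to $\Phi \defs |\nabla\psi|\, \mathbf 1_{\{d < \rho_1/2\} \times (t_0,t_2)}$. The function $N\Phi$ vanishes for times outside $(t_2-3,t_2+1)$. Lemma~\ref{lm:FR}, with time reversed, gives $\|N\Phi\|_{L^{q'}} \le C\|g\|_{L^{q'}}$. Altogether,
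  \begin{align*}
    \Big| \int_\Sigma ug \Big| \le \big( L + C\|\cA\|_* \big) \|g\|_{L^{q'}},
  \end{align*}
  and the claim follows by duality.
\end{proof}

\begin{lemma} \label{lm:maximal}
  We have $\|u^\sharp\|_* \le L + C\|u\|_* + C\|\cA\|_*$.
\end{lemma}
\begin{proof}
  Let $\fm$ be the measure on $\ombar \times \R$ which is the sum of $|F|$ times Lebesgue measure and $u$ times surface measure on $\Sigma$. For $z = (\xi,t) \in \Sigma$, put
  \begin{align*}
    B(z) \defs \sup_{r > 0} r^{-n-1} \fm(Q_r(z)).
  \end{align*}

  \emph{Step 1: space-time averages.}
  Let $z' = (x',t') \in \Omega \times (0,T]$. We use \eqref{eq:test} on $((t'-1)_+, t')$ with $\psi(y,s) = G_D(x',y,t'-s)$. The initial term is bounded by $L$, and Lemma~\ref{lm:kernel} gives
  \begin{align*}
    u(z') \le L + C \int_{\{t'' < t'\}} \min\Big\{ 1, \frac{d(x')}{|z'-z''|} \Big\} \frac{\diff\fm(z'')}{|z'-z''|^{n+1}}.
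  \end{align*}
  We integrate this over $z' \in Q_{2r}(z)$, where $d(x') < 2r$. For $z'' \in Q_{4r}(z)$, the integral of the kernel is at most $Cr$. For $z'' \in Q_{2^{k+1}r}(z) \setminus Q_{2^k r}(z)$ with $k \ge 2$, it is at most $Cr\, 2^{-k(n+2)}$. Summing over $k$ yields
  \begin{align} \label{eq:box}
    \int_{Q_{2r}(z)} u \le r^{n+2} \big( L + CB(z) \big).
  \end{align}

  \emph{Step 2: fixed times.}
  Let $\zeta$ be a cutoff function between $B_r(\xi)$ and $B_{2r}(\xi)$. For $s \in (t-r^2,t] \cap [0,T]$ and $(s-r^2)_+ \le s' \le s$, the identity \eqref{eq:test} shows that
  \begin{align*}
    \intom \zeta u(s) \le \intom \zeta u(s') + \frac C{r^2} \int_{Q_{2r}(z)} u + \frac Cr \fm(Q_{2r}(z)).
  \end{align*}
  If $s < r^2$, we take $s' = 0$. Otherwise we average over $s' \in (s-r^2,s)$. In view of \eqref{eq:box}, we obtain $u^\sharp(z) \le L + CB(z)$.

  \emph{Step 3: the norm of $B$.}
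  Let $\Sigma_r(z) \defs \{z' \in \Sigma : |z'-z| < r\}$. For $\Phi = \mathbf 1_{Q_r(z)}$, the function $N\Phi$ vanishes outside $\Sigma_{3r}(z)$. By Lemma~\ref{lm:pairing} and \eqref{eq:I},
  \begin{align*}
    \fm(Q_r(z)) \le C \int_{\Sigma_{3r}(z)} (u + \cA) + L(1+r^2)\, \mathbf 1_{\{r > \rho_1/2\}}.
  \end{align*}
  For $r \le 1$, the measure of $\Sigma_{3r}(z)$ is comparable to $r^{n+1}$. For $r \ge 1$, the integral on the right is at most $Cr^2 \|u + \cA\|_*$. Hence
  \begin{align*}
    B \le L + C\|u + \cA\|_* + C \mathcal M(u + \cA),
  \end{align*}
  where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\Sigma$ for parabolic balls of radius at most $3$. This operator is bounded on $L^q(\Sigma)$ and has finite range in time, so it is bounded with respect to $\|\cdot\|_*$.
\end{proof}

\subsection{Closing the estimate. Proof of Theorems~\ref{th:matrix} and~\ref{th:main}}

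\begin{prop} \label{prop:closing}
  There is $\eps_1 = \eps_1(\Omega) \in (0,\eps_0]$ such that Condition~\ref{cond} with $\eps = \eps_1$ implies $\tmax = \infty$ and \eqref{eq:bounded}.
\end{prop}
\begin{proof}
  Lemma~\ref{lm:maximal}, Lemma~\ref{lm:trace} and Proposition~\ref{prop:layer} give
  \begin{align*}
    \|u^\sharp\|_* \le L + C_2 \eps \|u^\sharp\|_*,
  \end{align*}
  where $C_2$ depends only on $\Omega$. For $\eps_1 \defs \min\{\eps_0, \frac1{2C_2}\}$ we conclude that $\|u^\sharp\|_* \le L$.

  It remains to turn this space-time bound into one which is uniform in time. Let $(\xi,t) \in \Sigma$ and $R \le 1$. If $(\xi',t') \in \Sigma$ satisfies $|\xi'-\xi| < R$ and $t < t' < t + R^2$, then $Q_R(\xi,t) \subset Q_{2R}(\xi',t')$. Hence $a_R(\xi,t) \le 2^n u^\sharp(\xi',t')$ on a set of measure at least $cR^{n+1}$. Since $q = n+1$, this shows that
  \begin{align} \label{eq:boundary_morrey}
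    a_R(\xi,t) \le \frac CR \|u^\sharp\|_* \le \frac LR.
  \end{align}
  For $R \ge 1$ the bound $a_R \le L/R$ follows from mass conservation.

  Now let $t \in [\tau,T]$ and $d(x) \le \rho_2 \defs \min\{\rho_1, \sqrt\tau\}$, and let $\xi$ be the boundary point nearest to $x$. If $r \ge d(x)/2$, then $B_r(x) \subset B_{3r}(\xi)$, so $a_r(x,t) \le L/r$ by \eqref{eq:boundary_morrey}. For smaller $r$ the same bound follows from \eqref{eq:decay} with $R = d(x)/2$, which applies because of \eqref{eq:strip}. Points with $d(x) \ge \rho_2$ are covered by \eqref{eq:I}. As $T$ was arbitrary, \eqref{eq:morrey} holds throughout, and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:matrix} and~\ref{th:main}]
  Let $\delta \defs \eps_1/2$. In Theorem~\ref{th:main} we put $S_0 \defs \chi$, and in Theorem~\ref{th:matrix} we may assume that $S_0 > 0$. With $\gamma \defs \eps_1/S_0$, the pair $(u, v/\gamma)$ solves \eqref{prob} for the sensitivity $\gamma S(x,u,\gamma\,\cdot\,)$, which is bounded by $\eps_1$. Its boundary value is at most $\frac12$.

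  In the situation of Theorem~\ref{th:matrix} we also have $v_0/\gamma \le \frac12$, so \eqref{eq:I} holds by Proposition~\ref{prop:interior_small}. In the situation of Theorem~\ref{th:main} it holds by Proposition~\ref{prop:interior_large}. Condition~\ref{cond} is therefore satisfied in both cases. The assertions follow from Proposition~\ref{prop:closing} and Lemma~\ref{lm:local}.
\end{proof}

\begin{remark} \label{rm:open}
  For $S \equiv \chi I$, the interior estimate \eqref{eq:I} holds for every boundary value. Smallness of $\chi v_*$ is used only near $\pom$: in Lemma~\ref{lm:sublinear}, in \eqref{eq:decay} and in the absorption step of Proposition~\ref{prop:closing}. In the interior it is replaced by \eqref{eq:summable}. We have no counterpart of that estimate at boundary points, where the signal is resupplied at every scale. Whether nonradial solutions can blow up there for large $\chi v_*$ remains open.
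\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BW} T.~Black and M.~Winkler, Global weak solutions and absorbing sets in a chemotaxis-Navier--Stokes system with prescribed signal concentration on the boundary, \emph{Math. Models Methods Appl. Sci.} 32 (2022).

\bibitem{Brown} R.~M.~Brown, The initial-Neumann problem for the heat equation in Lipschitz cylinders, \emph{Trans. Amer. Math. Soc.} 320 (1990), 1--52.

\bibitem{CMS} R.~R.~Coifman, Y.~Meyer and E.~M.~Stein, Some new function spaces and their applications to harmonic analysis, \emph{J. Funct. Anal.} 62 (1985), 304--335.

\bibitem{FR} E.~B.~Fabes and N.~M.~Rivi\`ere, Dirichlet and Neumann problems for the heat equation in $C^1$-cylinders, \emph{Proc. Sympos. Pure Math.} 35, Part 2 (1979), 179--196.

\bibitem{Fuest} M.~Fuest, Analysis of a chemotaxis model with indirect signal absorption, \emph{J. Differential Equations} 267 (2019); arXiv:1901.06962.

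\bibitem{Hedberg} L.~I.~Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{HW} D.~Horstmann and M.~Winkler, Boundedness vs.\ blow-up in a chemotaxis system, \emph{J. Differential Equations} 215 (2005), 52--107.

\bibitem{KS} E.~F.~Keller and L.~A.~Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LWgen} J.~Lankeit and M.~Winkler, A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data, \emph{NoDEA} 24 (2017).

\bibitem{LWradial} J.~Lankeit and M.~Winkler, Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary, \emph{Nonlinearity} 35 (2022), 719--749.

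\bibitem{LWsurvey} J.~Lankeit and M.~Winkler, Depleting the signal: analysis of chemotaxis-consumption models -- a survey, \emph{Stud. Appl. Math.} 151 (2023); arXiv:2304.02449.

\bibitem{LWY} C.-C.~Lee, Z.-A.~Wang and W.~Yang, Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis, \emph{Nonlinearity} 33 (2020).

\bibitem{Lieb} G.~M.~Lieberman, H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions, \emph{Ann. Mat. Pura Appl.} 148 (1987), 77--99.

\bibitem{Mora} X.~Mora, Semilinear parabolic problems define semiflows on $C^k$ spaces, \emph{Trans. Amer. Math. Soc.} 278 (1983), 21--55.

\bibitem{SWY} F.~Shi, W.~Wang and G.~Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707 (2026).

\bibitem{SW} C.~Stinner and M.~Winkler, Global weak solutions in a chemotaxis system with large singular sensitivity, \emph{Nonlinear Anal. Real World Appl.} 12 (2011), 3727--3740.

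\bibitem{Tao} Y.~Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, \emph{J. Math. Anal. Appl.} 381 (2011), 521--529.

\bibitem{TW} Y.~Tao and M.~Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant, \emph{J. Differential Equations} 252 (2012), 2520--2543.

\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W.~Wolgemuth, J.~O.~Kessler and R.~E.~Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

\bibitem{WWXlocal} Y.~Wang, M.~Winkler and Z.~Xiang, Local energy estimates and global solvability in a three-dimensional chemotaxis-fluid system with prescribed signal on the boundary, \emph{Comm. Partial Differential Equations} 46 (2021), 1058--1091.

\bibitem{WWXmass} Y.~Wang, M.~Winkler and Z.~Xiang, A smallness condition ensuring boundedness in a two-dimensional chemotaxis-Navier--Stokes system involving Dirichlet boundary conditions for the signal, preprint.

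\bibitem{WWXsmooth} Y.~Wang, M.~Winkler and Z.~Xiang, Smooth solutions in a three-dimensional chemotaxis-Stokes system involving Dirichlet boundary conditions for the signal, \emph{NoDEA} 31 (2024).

\end{thebibliography}

\end{document}
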